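# Cooling SU(N) Fermi gases to arbitrarily low temperatures with a color-staggered reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far a region of an SU(N) Hubbard model, the dimple, can be cooled by adiabatically moving its entropy to a reservoir, when only state selective on-site potentials are available. We show that a reservoir in which half of the atomic levels occupy each sublattice cools the dimple to arbitrarily low temperature, provided the initial entropy per particle lies below an explicit threshold. The threshold is given by the high-temperature formula for a flat reservoir, with $N$ replaced by $N/2$. At unit filling, potentials no larger than the interaction $U$ give a final temperature of at most order $t^4/U^3$, parametrically below the superexchange energy. For large reservoirs we prove that no other potential has a higher zero-temperature threshold, and that flat reservoirs fall short of it by a diverging amount. The bounds use neither a local density approximation nor a truncated expansion.

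## I. Introduction

Alkaline-earth-like fermions in optical lattices realize Hubbard models with SU(N) symmetry, where $N=6$ for $^{173}$Yb and $N=10$ for $^{87}$Sr [1]. Their magnetic phases appear below the exchange coupling $J=2t^2/U$, with $t$ the tunneling rate and $U$ the interaction. A standard way towards such temperatures is to shape the trap so that a reservoir absorbs the entropy of a central dimple [2–4]. A large $N$ gives additional Pomeranchuk cooling [5,6].

The two effects can be combined by confining only some of the levels in the dimple. Colomé-Tatché *et al.* analyzed this for a spin-3/2 chain [7]. Müller *et al.* [8] considered the SU(N) Hubbard model with a flat reservoir. Using a high-temperature expansion, they found that the extra levels improve the cooling and that the optimal reservoir is SU(N) symmetric. They left the regime $T_f<t$ open. Yamamoto and Morita [9] reached this regime by finite-temperature Lanczos calculations for the SU(6) Heisenberg model in a smooth state selective field. Recently, Qu *et al.* [10] optimized the filling of a flat SU(2) reservoir and observed $T_f\approx0.1t$. In all these works the reservoir is locally uniform, and it loses its entropy once the temperature drops below its own tunneling or exchange scale. A different route starts from a band insulator and then transforms the lattice [11,12].

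That a subsystem with a small energy scale is a good refrigerant is the principle of adiabatic demagnetization [13]. It has been proposed for lattice gases with a locally rescaled Hamiltonian [14] or with layers of different exchange [15], and it underlies the magnetocaloric effect of flat bands [16]. Staggered superlattices have been used to cool bosons [17].

Here we keep $t$ and $U$ uniform, as in Ref. [8], and optimize over *all* on-site potentials. We construct a reservoir that retains an extensive entropy down to arbitrarily low temperature, bound the final temperature that it produces, and prove that it is optimal when the reservoir is large.

Section II defines the setting, Sec. III states the results, Sec. IV comments on their realization, and Sec. V lists what remains open. The proofs are given in the Appendices.

## II. The model

We consider a $d$-dimensional cube of $L$ sites with open boundaries and coordination number $z=2d$. With $\hbar=k_B=1$, the Hamiltonian is

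$$
H=-t\sum_{\langle jk\rangle,\alpha}\big(c^\dagger_{\alpha,j}c_{\alpha,k}+{\rm h.c.}\big)+\sum_{j,\alpha}V_{\alpha,j}\hat n_{\alpha,j}+\frac U2\sum_j\hat n_j(\hat n_j-1). \tag{1}
$$

Here $t>0$, $U\ge0$, and $\alpha$ runs over an even number $N$ of levels, called colors. The sites are divided into a dimple $D$ of any shape and a reservoir $R$, with size ratio $r=L_D/L_R$. The dimple is meant to hold a family $A$ of $N_A$ colors. The remaining colors form the family $B$.

As in Ref. [8], we assume isentropic loading into the equilibrium state

$$
\rho\propto\exp\Big[-\Big(H-\sum_\alpha\mu_\alpha\hat{\mathcal N}_\alpha\Big)\Big/T_f\Big].
$$

The parameters $T_f$ and $\mu_\alpha$ are fixed by the mean populations $\mathcal N_\alpha$ and by the initial entropy $S_i=\bar s_i\mathcal N$, where $\mathcal N=\sum_\alpha\mathcal N_\alpha$. If $S_i$ is below the zero-temperature entropy, we read $T_f=0$. The populations can be chosen freely, as in Refs. [8,9].

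*A comparison principle.* The state $\rho$ minimizes $\langle H\rangle-T_fS$ among all states with the same mean populations. If $\sigma$ is such a state and $S(\sigma)>S_i$, then

$$
T_f\le\frac{\langle H\rangle_\sigma-\langle H\rangle_\rho}{S(\sigma)-S_i},\qquad \langle H\rangle_\rho\le\langle H\rangle_\sigma . \tag{2}
$$

It therefore suffices to find a state of large entropy whose energy is close to a lower bound on $H$.

*The atomic limit.* Suppose that the dimple holds $L_D$ atoms with entropy $s_D$ per site, and that no reservoir site is multiply occupied. For every state and every $s$, the Gibbs inequality gives

$$
S_R-s\mathcal N_R\le L_R\log(1+Ne^{-s}).
$$

Setting $s=\bar s_i$ and using $S_i\le S_R+L_Ds_D$, we obtain

$$
r(\bar s_i-s_D)\le\log\big(1+Ne^{-\bar s_i}\big). \tag{3}
$$

Equality in Eq. (3) is the stationarity condition found at $t=0$ and $\mu_A=\mu_B$ in Appendix C of Ref. [8]. That point is thus a global optimum among singly occupied reservoirs, and we use it as a benchmark.

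*The color-staggered potential.* We split the colors into two halves $F_+$ and $F_-$, and assign to each site a set $F_j$ of $N_j$ *resident* colors.

- In the dimple, $F_j=A$.
- On even and odd reservoir sites, $F_j=F_+$ and $F_j=F_-$ respectively.
- On the *rim*, i.e. the reservoir sites adjacent to the dimple, the colors of $A$ are removed from $F_j$.

Consequently $F_j\cap F_k=\emptyset$ on every bond that does not lie inside the dimple. The potential is

$$
V_{\alpha,j}=\begin{cases}\Delta & \alpha\notin F_j,\\ V_A&\alpha\in F_j,\ j\in D,\\ 0&\alpha\in F_j,\ j\in R.\end{cases} \tag{4}
$$

A reservoir atom can neither hop nor exchange with a neighbor without paying at least $\Delta$. Each reservoir site nevertheless keeps its $N_j$ degenerate colors.

## III. Results

*Cooling with a partially filled reservoir.* Let $H_D$ be the part of $H$ that involves only the family $A$ and the sites of $D$. This is the SU($N_A$) Hubbard model to be simulated, and $V_A$ selects its filling, whether insulating or doped. Let $E_D$ be its lowest eigenvalue over all particle numbers, attained by a state with $\mathcal N_D^0>0$ atoms. Define $\bar s_0>0$ as the unique solution of

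$$
\sum_{j\in R}\log\big(1+N_je^{-\bar s_0}\big)=\bar s_0\,\mathcal N_D^0 . \tag{5}
$$

We choose the populations to be those of this ground state, plus $e^{-\bar s_0}/(1+N_je^{-\bar s_0})$ atoms of each resident color for each reservoir site $j$.

In Appendix A we prove that for every $U\ge0$, every $\Delta\ge zt$ and every $\bar s_i<\bar s_0$,

$$
T_f\le\frac{z^2t^2}{\Delta\,(\bar s_0-\bar s_i)},\qquad \langle H_D\rangle_\rho-E_D\le\frac{z^2t^2}{\Delta}\,\mathcal N . \tag{6}
$$

At fixed initial entropy and fixed reservoir size, the temperature thus goes to zero and the dimple approaches its ground state as $\Delta$ grows. Equation (6) holds for finite systems, includes the interface, and requires no gap in the dimple.

For a Mott dimple, $\mathcal N_D^0=L_D$, with a rim that is a negligible part of the reservoir, Eq. (5) becomes

$$
r\,\bar s_0=\log\Big(1+\frac N2e^{-\bar s_0}\Big). \tag{7}
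$$

This is the benchmark (3) with $s_D=0$ and $N\to N/2$. Since $(1+y/2)^2\ge1+y$, the dimple that we can bring to its ground state is at least half as large as with any singly occupied reservoir of the same size.

Staggering the colors is essential at finite density. Simply emptying one sublattice would give $\frac12\log(1+Ne^{-\bar s_0})$ on the right of Eq. (7), which is smaller.

For the parameters of Ref. [8], namely $d=2$, $N=10$, $r=1/50$ and $U=100t$, Eq. (7) gives $\bar s_0\approx4.07$. The high-temperature optimum (3) with $s_D=\log 2$ is $4.77$. Reaching arbitrarily low temperature therefore costs only $0.7$ in the tolerable entropy per particle. For $\bar s_i=1$ and $\Delta=10U$, Eq. (6) guarantees $T_f<0.0053t<0.27J$, whereas Ref. [8] treats $T_f>2t$.

*Cooling with a Mott reservoir.* Weaker potentials suffice if the reservoir is also at unit filling. We take $V_A=0$ and assume that both $F_+$ and $F_-$ contain a color of $B$, so that all $N_j\ge1$. The populations are those of a ground state of the SU($N_A$) Heisenberg model on $D$, plus $1/N_j$ atoms of each resident color for each reservoir site. The threshold is now

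$$
\bar s_1=\frac1L\sum_{j\in R}\log N_j\simeq\frac{\log(N/2)}{1+r}, \tag{8}
$$

where the last form neglects the rim.

In Appendix B we prove that there is a constant $C$, depending only on $N$ and $d$, such that for $\Delta=U$, $U/t\ge C$ and $\bar s_i<\bar s_1$,

$$
T_f\le\frac{C}{\bar s_1-\bar s_i}\,\frac{t^4}{U^3}. \tag{9}
$$

Hence $T_f/J=O(t^2/U^2)$ uniformly in the system size, with potentials of the same order as the dimple depth $0.8U$ of Ref. [8]. For $^{87}$Sr, $\bar s_1\simeq1.61/(1+r)$.

The constants can be made explicit for the Heisenberg model used in Ref. [9],

$$
H=J\sum_{\langle jk\rangle}\Pi_{jk}+\sum_{j,\alpha}V_{\alpha,j}\hat n_{\alpha,j},
$$

where each site holds one atom and $\Pi_{jk}$ swaps two colors. Let $L_b$ be the number of bonds not inside the dimple. For $\Delta>z(z+1)J$ and $\bar s_i<\bar s_1$, Appendix C gives

$$
T_f\le\frac{L_b}{L}\,\frac{J^2}{2\,[\Delta-z(z+1)J]\,(\bar s_1-\bar s_i)} . \tag{10}
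$$

The example discussed in Ref. [9] has $N=6$, $N_A=2$, $d=2$, $\bar s_i\approx0.8$, and a core covering $16\%$ of the sites. It reaches $T_f=0.5J$ with level shifts of $40J$ and $60J$ at the trap center. For the same entropy and core size in a large system, $\bar s_1=0.923$ and $L_b/L=1.68$. Equation (10) then guarantees $T_f<0.35J$ for $\Delta=40J$ and $T_f<0.18J$ for $\Delta=60J$, and the bound falls as $1/\Delta$ for stronger fields. For $\bar s_i\ge\bar s_1$ it gives no information.

*Optimality.* It remains to ask whether some other potential avoids the factor $1/2$ in Eq. (7). Fix $N$, $d$, $t$ and $T\ge0$. Consider any sequence of systems with $r\to0$, arbitrary $U$ and arbitrary $V_{\alpha,j}$. Assume that the final temperatures satisfy $\limsup T_f\le T$, and that the dimples contain at least $(1-o(1))L_D$ atoms on average. In Appendix D we prove

$$
\limsup_{r\to0}\Big[\bar s_i-\log\frac Nr+\log\log\frac1r\Big]\le\log\kappa(T), \tag{11}
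$$

where

$$
\kappa(T)=\frac12+\frac12\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac{3T^2}{3T^2+\epsilon_k^2},\qquad\epsilon_k=-2t\sum_{a=1}^d\cos k_a . \tag{12}
$$

In particular, $\kappa(0)=1/2$.

For a Mott dimple, the solution of Eq. (5) is

$$
\bar s_0=\log\frac N{2r}-\log\log\frac1r+o(1),
$$

because the rim contains at most $zL_D$ sites. By Eq. (6), the potential (4) therefore attains the bound (11) at $T=0$. *For large reservoirs, the color-staggered potential has the highest zero-temperature threshold among all on-site potentials.* It also follows that, for even $N_A$, the family $B$ raises the optimal threshold by $\log(N/N_A)+o(1)$. This carries the enhancement found in Ref. [8] to zero temperature.

If the potential of each color is constant in the reservoir, as in Refs. [8,10], then Eq. (11) also holds with $\kappa$ replaced by

$$
\kappa_{\rm flat}(T)=\Big[I_0(x)\,e^{-xI_1(x)/I_0(x)}\Big]^d,\qquad x=\frac{2t}T. \tag{13}
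$$

Here $I_0$ and $I_1$ are modified Bessel functions. This function increases with $T$ and vanishes as $(eT/4\pi t)^{d/2}$ for $T\to0$. The entropy tolerated by flat reservoirs thus falls below $\bar s_0$ by a diverging amount.

In two dimensions $\kappa_{\rm flat}<1/2$ for all $T\le1.4t$. Throughout this range a large staggered reservoir outperforms every flat one, including the symmetric optimum of Ref. [8]. At $T=4t^2/U$ with $U=100t$, one has $\kappa_{\rm flat}\approx0.0087$. Asymptotically, a flat reservoir then needs at least about 57 times as many sites to handle the same initial entropy.

## IV. Experimental considerations

Equation (6) does not require fine tuning. Its proof only uses that the non-resident potentials are *at least* $\Delta$. A site-independent shift of any color is irrelevant, since the populations are conserved. The bulk of the reservoir can therefore be produced by a staggered vector light shift $V_{m,j}=\mp b\,m$ on even and odd sites, where $m$ is the nuclear spin projection. The two halves are then $m>0$ and $m<0$, and $\Delta=b$.

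Spin-dependent superlattices have been realized with rubidium [18], and nuclear-spin-dependent light shifts with $^{173}$Yb [19]. The dimple and its rim need state selective light of the kind discussed in Ref. [8]. If the resident potentials in the reservoir deviate from zero by at most $w$, Eq. (6) holds with $z^2t^2/\Delta$ replaced by $z^2t^2/\Delta+2w$.

Two constraints limit the temperature in practice. First, the barriers must remain below the band gap, which is about $32U$ for the strontium parameters of Ref. [8]. Second, a colder reservoir also equilibrates more slowly, so $\Delta$ should be raised gradually and no further than the target temperature requires. We have not estimated ramp times or heating by photon scattering. Like the results of Refs. [8,9], ours concern the adiabatic limit.

## V. Conclusions and Outlook

We have shown that state selective entropy redistribution can reach arbitrarily low temperatures at fixed initial entropy, reservoir size, tunneling and interaction. The flat SU(N) symmetric reservoir, which is optimal in the atomic limit, ceases to be so at low temperature. For large reservoirs the zero-temperature optimum is attained by staggering the colors, at a cost of $\log2$ in entropy per particle.

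Our optimality statement is asymptotic in $r$. At finite $r$ we have only the factor-of-two comparison with Eq. (3), and the exact optimum is open. So are the best potential at $T_f\sim t$, the value of $C$ in Eq. (9), and the dynamics of the ramp.

## Appendix A: Derivation of Eq. (6)

*Trial state.* Let $\sigma$ be the product of the chosen ground state of $H_D$ and independent states of the reservoir sites. Site $j$ is empty with weight $1$, and holds one atom of any given resident color with weight $e^{-\bar s_0}$. The populations are those of Sec. III.

The entropy of site $j$ is $\log(1+N_je^{-\bar s_0})+\bar s_0\langle\hat n_j\rangle_\sigma$. By Eq. (5), $S(\sigma)=\bar s_0\mathcal N$. No term of $H$ outside $H_D$ has a nonzero expectation value in $\sigma$, so $\langle H\rangle_\sigma=E_D$.

*Lower bound on $H$.* For $a>0$, the positivity of $O^\dagger O$ with $O=\sqrt a\,c_{\alpha,j}-c_{\alpha,k}/\sqrt a$ gives

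$$
c^\dagger_{\alpha,j}c_{\alpha,k}+{\rm h.c.}\le a\,\hat n_{\alpha,j}+a^{-1}\hat n_{\alpha,k}. \tag{A1}
$$

In every hopping term not contained in $H_D$, the color is non-resident on at least one end. There are two cases.

- If it is resident at $j$ and not at $k$, we take $a=zt/\Delta$. The term is then at least $-(zt^2/\Delta)\hat n_{\alpha,j}-(\Delta/z)\hat n_{\alpha,k}$.
- If it is resident at neither end, we take $a=1$. Since $\Delta\ge zt$, the term is at least $-(\Delta/z)(\hat n_{\alpha,j}+\hat n_{\alpha,k})$.

Each site has at most $z$ bonds, so the potential $\Delta$ compensates all the terms involving non-resident occupations. The interaction not included in $H_D$ is nonnegative. Hence

$$
H\ge H_D-\frac{z^2t^2}{\Delta}\,\hat{\mathcal N}. \tag{A2}
$$

Combining Eq. (A2) and $H_D\ge E_D$ with the two inequalities (2) proves Eq. (6).

Raising the non-resident potentials changes neither estimate. Resident potentials of magnitude at most $w$ change each of the two energy estimates by at most $w\mathcal N$. This proves the statements in Sec. IV.

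## Appendix B: Derivation of Eq. (9)

We use the standard local Schrieffer–Wolff construction [20,21] and keep track of its remainder. We set $U=\Delta=1$ and $\lambda=t/U$. The symbol $C$ denotes constants that depend only on $N$ and $d$.

Let $\hat m_j$ count the non-resident atoms at $j$, and let $\lambda\mathcal T$ be the hopping term. Then

$$
H=H_0+\lambda\mathcal T+\tfrac12(\hat{\mathcal N}-L),\qquad H_0=\sum_jh_j,\qquad h_j=\tfrac12(\hat n_j-1)^2+\hat m_j .
$$

The last term of $H$ has zero mean for our populations, and we drop it. The eigenvalues of $h_j$ are nonnegative multiples of $1/2$. The projector $P_j$ on its kernel selects exactly one atom, of a resident color. For a set of sites $X$, the projector $P_X=\prod_{j\in X}P_j$ obeys

$$
1-P_X\le2\sum_{j\in X}h_j. \tag{B1}
$$

*The transformation.* An operator $O$ supported on $X$ is a finite sum of components $O^{(\omega)}$ with $[H_0,O^{(\omega)}]=\omega O^{(\omega)}$. Each component is supported on $X$ and has norm at most $\|O\|$. Either $\omega=0$ or $|\omega|\ge1/2$.

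Let $Y=\lambda Y_1+\lambda^2Y_2+\lambda^3Y_3$. The coefficient of $\lambda^k$ in $e^YHe^{-Y}$ is $[Y_k,H_0]+O_k$. Here $O_1=\mathcal T$, and $O_k$ consists of nested commutators of $H_0$, $\mathcal T$ and $Y_1,\dots,Y_{k-1}$. The anti-Hermitian choice

$$
Y_k=\sum_{\omega\ne0}O_k^{(\omega)}/\omega
$$

leaves only $O_k^{(0)}$.

By induction, $O_k$ and $Y_k$ are sums of terms that contain exactly $k$ hops and conserve all populations. Each term acts on the connected set $X$ formed by the bonds of its hops. The norms of the terms and their number per site are at most $C$. Therefore

$$
e^YHe^{-Y}=H_0+\sum_{k=1}^3\lambda^k\sum_XO^{(0)}_{k,X}+\mathcal R,\qquad\|\mathcal R\|\le C\lambda^4L. \tag{B2}
$$

Indeed, by unitarity the Taylor remainder after three commutators with $Y$ has norm at most $\|{\rm ad}_Y^4H\|/24$. This operator, and the terms of order $\lambda^4$ or higher in the first three commutators, are sums of at most $CL$ local terms of norm at most $C\lambda^4$.

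*The effective Hamiltonian.* Each $O^{(0)}_{k,X}$ commutes with $\sum_{j\in X}h_j$, and hence with $P_X$. By Eq. (B1), the blocks on the ranges of $1-P_X$ add up to an operator between $-C\lambda H_0$ and $C\lambda H_0$.

The blocks on the ranges of $P_X$ vanish for $k=1$ and $k=3$, since an odd number of hops changes the number of atoms on the even sublattice. For $k=2$ they vanish unless both hops use the same bond $e$. In that case they are given by second-order perturbation theory:

- Inside the dimple the intermediate energy is $U$, and the block is $J(\Pi_e-1)P_e$.
- On any other bond the intermediate energy is $U+\Delta$. The atom that hopped must itself return, because the two resident sets are disjoint. The block is $-2t^2P_e/(U+\Delta)=-\lambda^2P_e$, independent of the colors.

Define

$$
H_J=J\sum_{e\subset D}(\Pi_e-1)P_e ,
$$

and let $E_J$ be its lowest eigenvalue when all $P_j=1$. The operator $H_J$ commutes with every $P_j$. In the other sectors some of its terms, all of which are nonpositive, are absent. Thus $H_J\ge E_J$ everywhere. For $C\lambda\le1$ we conclude that

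$$
e^YHe^{-Y}\ge H_J-\lambda^2L_b-C\lambda^4L\ge E_J-\lambda^2L_b-C\lambda^4L. \tag{B3}
$$

*Trial state.* Let $\sigma_0$ be the product of the chosen Heisenberg ground state on $D$ and one atom of uniformly random resident color on each reservoir site. The state $\sigma=e^{-Y}\sigma_0e^{Y}$ has the same populations as $\sigma_0$, and its entropy is $\bar s_1L$. By Eq. (B2),

$$
\langle H\rangle_\sigma\le E_J-\lambda^2L_b+C\lambda^4L.
$$

Equations (2) and (B3) now give Eq. (9). They also give $\langle e^{-Y}H_Je^{Y}\rangle_\rho-E_J\le CLt^4/U^3$. At fixed $r$, the dressed exchange energy per dimple site is thus within $O(t^2/U^2)\,J$ of its ground-state value.

## Appendix C: Derivation of Eq. (10)

With one atom per site, $\hat m_j=1-P_j$. Up to a constant,

$$
H=J\sum_{e\subset D}(\Pi_e-1)+J\sum_{e\not\subset D}\Pi_e+\Delta\sum_j\hat m_j .
$$

For $e\not\subset D$ the projectors $P_e$ and $P'_e=\Pi_eP_e\Pi_e$ are orthogonal, and both atoms are non-resident on the range of $P'_e$. In particular $P_e\Pi_eP_e=0$. The state $\sigma_0$ of Appendix B therefore has energy $E_J$ and entropy $\bar s_1L$.

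For a lower bound, let $G_e$ project on resident atoms at all sites adjacent to the bond $e$. The projector $(P_e+P'_e)G_e$ commutes with $\Pi_e$, and $\Pi_e\ge-1$. Hence

$$
\Pi_e\ge\Pi_e(P_e+P_e')G_e-\sum_{j\in e\ {\rm or}\ j\ {\rm adjacent\ to}\ e}\hat m_j .
$$

For $e\subset D$ we have instead $\Pi_e-1\ge(\Pi_e-1)P_e-2\sum_{j\in e}\hat m_j$.

A site belongs to at most $z$ bonds and is adjacent to at most $z(z-1)$ others. The negative terms thus total at most $z(z+1)J\sum_j\hat m_j$. Moreover,

$$
\sum_j\hat m_j\ge2\sum_{e\not\subset D}P'_eG_e,
$$

because two isolated pairs of non-resident atoms cannot share a site. With $\Delta'=\Delta-z(z+1)J>0$, we obtain

$$
H\ge H_J+\sum_{e\not\subset D}\big[J\,\Pi_e(P_e+P'_e)+2\Delta'P'_e\big]G_e .
$$

The nonzero part of each bracket is a direct sum of $2\times2$ matrices with diagonal entries $0$ and $2\Delta'$ and off-diagonal entries $J$. Their lowest eigenvalue is

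$$
\Delta'-\sqrt{\Delta'^2+J^2}\ge-\frac{J^2}{2\Delta'}.
$$

Hence $H\ge E_J-L_bJ^2/(2\Delta')$, and Eq. (2) gives Eq. (10).

## Appendix D: Upper bound on the initial entropy

We absorb the $\mu_\alpha$ into $V_{\alpha,j}$, so that $\rho\propto e^{-H/T_f}$. We fix an even integer $\ell$ and a number $\tau>0$, and set $T'=T+2\tau$. Far enough along the sequence, $T'-T_f\ge\tau$. The idea is to reduce the problem to a single atom in a box of side $\ell$.

*Decomposition into boxes.* We cut the lattice into boxes $Q$ along a cubic grid of spacing $\ell$. This gives $H=\sum_QH_Q+W$, where $W$ is the hopping between boxes. Let $\rho_Q$ be the reduced states of $\rho$, and let $\sigma_Q\propto e^{-H_Q/T_f}$.

The following step is the one used for thermal area laws [22]. Since $W$ has zero mean in $\bigotimes_Q\sigma_Q$, the variational principle gives $\Omega\le\sum_Q\Omega_Q$ for the grand potentials. Together with the subadditivity $S(\rho)\le\sum_QS(\rho_Q)$, this bounds the relative entropies:

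$$
T_f\sum_QS(\rho_Q\|\sigma_Q)=\sum_Q\big[\langle H_Q\rangle_\rho-T_fS(\rho_Q)-\Omega_Q\big]\le-\langle W\rangle_\rho .
$$

Each bond is cut by a fraction $1/\ell$ of the translates of the grid. By Eq. (A1) with $a=1$, we can therefore choose the grid so that

$$
T_f\sum_QS(\rho_Q\|\sigma_Q)\le\frac{zt\,\mathcal N}{\ell}. \tag{D1}
$$

We call a box *regular* if it has $\ell^d$ sites and lies in the reservoir. The other boxes contain $L'\le\ell^dL_D+2d\ell L^{1-1/d}$ sites, and $L'=o(L)$ as $r\to0$.

*One atom in a regular box.* For a single color the Hamiltonian is $h=h^{(0)}+V$, where $h^{(0)}$ is the hopping matrix of the box and $V$ is diagonal. Let $g(x)=(1+x)e^{-x}$, and define

$$
\kappa_\ell=\ell^{-d}\sup_{V,\mu}\,{\rm tr}\,g\big((h-\mu)/T'\big), \tag{D2}
$$

where $V$ ranges over the allowed potentials.

For any Hermitian matrix $M$, let $Z={\rm tr}\,e^{-M}$ and let $\bar M$ be the mean of $M$ in the state $e^{-M}/Z$. Then ${\rm tr}\,g(M-m)=e^mZ(1+\bar M-m)$. This is largest at $m=\bar M$, so

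$$
\max_m{\rm tr}\,g(M-m)=Ze^{\bar M}=\exp S(e^{-M}/Z). \tag{D3}
$$

The one-atom Hamiltonian of the box is a direct sum over the $N$ colors and does not contain $U$. By Eqs. (D2) and (D3), its thermal entropy at $T'$ satisfies $S_1(T')\le\log(N\ell^d\kappa_\ell)$.

Now let $f$ be the one-atom free energy, $\sigma_1$ the one-atom thermal state at $T_f$, and $\rho_1$ any one-atom state, with energy $E$. Then

$$
E-T_fS(\rho_1)=f(T_f)+T_fS(\rho_1\|\sigma_1),\qquad E-T'S(\rho_1)\ge f(T').
$$

We subtract these relations. Since the thermal entropy increases with temperature, $f(T_f)-f(T')\le(T'-T_f)S_1(T')$. It follows that

$$
S(\rho_1)\le\log(N\ell^d\kappa_\ell)+\frac{T_f}{\tau}S(\rho_1\|\sigma_1). \tag{D4}
$$

*Any number of atoms.* The state of a regular box decomposes by atom number as $\rho_Q=\bigoplus_kp_k\rho_k$. The state $\sigma_Q$ decomposes in the same way, so that $S(\rho_Q\|\sigma_Q)\ge p_1S(\rho_1\|\sigma_1)$.

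Let $s$ be real, $y=Ne^{-s}$ and $u=y\ell^d$, and assume $u\le1$. We have

$$
S(\rho_Q)-s\langle\hat n_Q\rangle=\sum_kp_k\big[S(\rho_k)-sk-\log p_k\big].
$$

For $k=1$ we use Eq. (D4). For $k\ne1$, counting states gives $e^{S(\rho_k)-sk}\le u^k/k!$. We apply $p(a-\log p)\le e^a-p$ to each term, and then $e^u-1-u\le u^2$. The result is

$$
S(\rho_Q)-s\langle\hat n_Q\rangle\le\kappa_\ell u+u^2+\frac{T_f}\tau S(\rho_Q\|\sigma_Q). \tag{D5}
$$

For the remaining boxes, the Gibbs inequality gives

$$
S(\rho_Q)-s\langle\hat n_{Q\cap R}\rangle\le y\,|Q\cap R|+N|Q\cap D|\log2 .
$$

We sum over all boxes, using subadditivity and Eq. (D1), and choose $s=\bar s_i-zt/(\ell\tau)$. With $\mathcal N_D$ the mean number of atoms in the dimple, this yields

$$
s\,\mathcal N_D\le Ne^{-s}\big[(\kappa_\ell+u)L+L'\big]+NL_D\log2 . \tag{D6}
$$

It suffices to consider subsequences on which the bracket in Eq. (11) is bounded below. On these, $s\ge(1-o(1))\log(1/r)$ and $u\to0$. Dividing Eq. (D6) by $L_D$ gives

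$$
e^s\le\frac{N(\kappa_\ell+o(1))}{r\log(1/r)}.
$$

Hence

$$
\limsup_{r\to0}\Big[\bar s_i-\log\frac Nr+\log\log\frac1r\Big]\le\log\kappa_\ell+\frac{zt}{\ell\tau}. \tag{D7}
$$

*Arbitrary potentials.* We first show that $g(x)\le(1+x^2/3)^{-1}$ for all real $x$. This is trivial for $x\le-1$. Otherwise it is equivalent to

$$
e^x\ge1+x+x^2/3+x^3/3.
$$

For $-1<x<0$, the cubic Taylor polynomial is a lower bound on $e^x$ and exceeds the right side by $x^2(1-x)/6$. For $x\ge0$, the quartic one is a lower bound and exceeds it by $x^2(x-2)^2/24$.

Absorbing $\mu$ into $V$ and setting $\eta^2=3T'^2$, it remains to bound ${\rm tr}\,\eta^2/(\eta^2+h^2)$. Let $\mathsf P$ project on the $\ell^d/2$ odd sites of the box. We use three facts.

1. $h^2\ge h\mathsf Ph$.
2. The spectrum of $h\mathsf Ph$ consists of $\ell^d/2$ zeros together with the spectrum of $\mathsf Ph^2\mathsf P$ on the odd sites.
3. Hopping only connects the two sublattices, so $\mathsf Ph^2\mathsf P=\mathsf PV^2\mathsf P+\mathsf P(h^{(0)})^2\mathsf P\ge\mathsf P(h^{(0)})^2\mathsf P$.

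The matrix $(h^{(0)})^2$ is block diagonal with respect to the sublattices, and its two blocks have the same spectrum. Since the matrix inverse reverses the order of positive matrices, every $V$ obeys

$$
{\rm tr}\,\frac{\eta^2}{\eta^2+h^2}\le\frac{\ell^d}2+\frac12\,{\rm tr}\,\frac{\eta^2}{\eta^2+(h^{(0)})^2}. \tag{D8}
$$

The eigenvalues of $h^{(0)}$ are $\epsilon_k$ with $k_a=\pi n_a/(\ell+1)$ and $n_a=1,\dots,\ell$. The last trace is thus a Riemann sum, and $\limsup_{\ell\to\infty}\kappa_\ell\le\kappa(T')$.

Letting first $\ell\to\infty$ and then $\tau\to0$ in Eq. (D7) proves Eqs. (11) and (12). The value $\kappa(0)=1/2$ follows by dominated convergence, since $\epsilon_k\neq0$ almost everywhere.

*Flat potentials.* If $V$ is constant for each color, Eq. (D3) shows that $\ell^d\kappa_\ell$ is the exponential of the thermal entropy of $h^{(0)}$ at $T'$. Put $x=2t/T'$. As $\ell\to\infty$,

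$$
\ell^{-d}\,{\rm tr}\,e^{-h^{(0)}/T'}\to I_0(x)^d,
$$

and the mean of $h^{(0)}/T'$ tends to $-d\,xI_1(x)/I_0(x)$. Hence $\kappa_\ell\to\kappa_{\rm flat}(T')$. Taking the same limits in Eq. (D7) proves Eq. (11) with $\kappa$ replaced by the function (13).
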